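\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\usepackage{hyperref}

\def\bA{\mathbb{A}}
\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\def\fg{\mathfrak{g}}
\def\fb{\mathfrak{b}}

\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
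\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[The Koszul property for torus orbits and Hessenberg varieties]{The Koszul property for torus orbits, their degenerations, and Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G/B$ be a complex full flag variety of any Lie type, with any ample line bundle. We prove that the normalization of every torus orbit closure in $G/B$ is projectively normal with Koszul coordinate ring. In type A, every toric degeneration of a torus orbit closure and every regular Hessenberg variety also has Koszul coordinate ring. These results follow from one regularity theorem for log canonical pairs mapping to $G/B$, whose hypothesis does not involve the dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected semisimple complex group, with Borel subgroup $B$ and maximal torus $T\subset B$. Let $\cB=G/B$ be the full flag variety, and let $\cL$ be any ample line bundle on $\cB$. The equations of Schubert varieties, and the relations among them, were studied by Inamdar-Mehta and Bezrukavnikov. (All schemes in this paper are over $\bC$.)

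\begin{thm}\cite{im,bez}\label{schubert}
The homogeneous coordinate ring of any Schubert variety in $\cB$, in the embedding given by $\cL$, is Koszul.
\end{thm}

Definitions are recalled in \S\ref{sec:prelim}; a Koszul algebra is in particular generated in degree $1$ with quadratic relations. The same question for torus orbit closures has a long history. In Grassmannians, quadratic generation of their ideals is the realizable case of a conjecture of White \cite{white}, and the Koszul property is the realizable case of a question of Herzog-Hibi \cite{hh}, who posed it for all discrete polymatroids. Two stronger statements were recently shown to be false for matroids in general: generation by symmetric exchanges \cite{larson}, and the existence of a quadratic Gr\"obner basis \cite{bcllm,dfmr}. See \cite{ercan} for the known cases, and for degree bounds in terms of the rank.

Lian \cite{lian} degenerates the generic torus orbit closure in the flag variety $\Fl(n)$ of $\SL_n$ to a union of Richardson varieties, explaining a formula of Anderson-Tymoczko \cite{at} for its class, and asks about Hessenberg varieties and other Lie types. Knutson-Sanchez-Sherman-Bennett \cite{kss} construct degenerations in all types by way of Lusztig varieties. Here we turn from the classes of these varieties to their equations. We extend Theorem \ref{schubert} to them and to their limits, and we allow arbitrary orbits in place of generic ones.

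\begin{thm}\label{summary}
For every ample line bundle $\cL$ on $\cB$, the following hold.
\begin{enumerate}
\item (Theorem \ref{orbits}) The normalization of any orbit closure of any subtorus of $T$ in $\cB$ is projectively normal, with Koszul coordinate ring.
\item (Theorem \ref{degen}) Any flat limit of $T$-orbit closures in $\Fl(n)$ has Koszul homogeneous coordinate ring. In other types, the special fiber of the normalized family has Koszul section ring.
\item (Corollary \ref{richardson}) Any reduced union of Richardson varieties has Koszul homogeneous coordinate ring.
\item (Theorem \ref{lusztig}, Corollary \ref{hessenberg}) Any Lusztig variety of the expected dimension, and in particular any regular Hessenberg variety in $\Fl(n)$, has Koszul homogeneous coordinate ring.
\item (Theorem \ref{peterson}) The Peterson variety of any type has Koszul section ring.
\end{enumerate}
\end{thm}

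All five statements come from Theorem \ref{main}, a criterion for a module of sections to have a linear resolution over the coordinate ring of $\cB$. Its simplest consequence, Corollary \ref{fano}, is that \emph{every} log Fano variety with a morphism to $\cB$ has Koszul section ring. No group action is needed. Neither is a Gr\"obner basis, nor any knowledge of which Pl\"ucker coordinates vanish on the orbit.

Some parts of Theorem \ref{summary} have antecedents. Projective normality of $T$-orbit closures in type A is due to Howard \cite{howard}, extending work of White. In other types, orbit closures in generalized flag varieties need not be normal \cite{ck}, which is why we normalize. The general theory of lattice polytopes gives the Koszul property in (1) only after raising $\cL$ to a power equal to the dimension of the orbit \cite{bgt}. Brosnan-Hong-Lee \cite{bhl} prove Frobenius splitting and vanishing theorems for regular semisimple Lusztig varieties.

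The ingredients of the proof are also familiar. Unions of partial diagonals are used in \cite{im,bez}, and iterated kernel bundles are used by Pareschi \cite{pareschi} for adjoint line bundles. Our contribution is to attach a chain of copies of $\cB$ to an arbitrary log canonical pair, and to apply the vanishing theorem of Ambro and Fujino in place of Frobenius splitting. However long the chain is, it uses up only one copy of the smallest ample line bundle $\cL_\rho$.

We do not settle White's conjecture or the question of Herzog-Hibi in general. The argument needs characteristic zero and complete flags, and says nothing about non-realizable matroids. It would be interesting to know whether Theorem \ref{summary} holds in positive characteristic, or for non-realizable full flag matroids.

Background is collected in \S\ref{sec:prelim}, and the singularities of the Schubert boundary are recalled in \S\ref{sec:boundary}. The regularity theorem is proven in \S\ref{sec:main}. We apply it to torus orbits and their degenerations in \S\ref{sec:torus}, and to Richardson, Lusztig, and Hessenberg varieties in \S\ref{sec:hess}. In \S\ref{sec:grass}, we show that $\cB$ cannot be replaced by a Grassmannian in Corollary \ref{fano}.

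\section{Preliminaries}\label{sec:prelim}

\subsection{Line bundles on flag varieties}

Let $W$ be the Weyl group, with length function $\ell$ and longest element $w_0$. For a weight $\mu$, let $\cL_\mu$ be the corresponding $G$-equivariant line bundle on $\cB$. Signs are chosen so that $\cL_\mu$ is globally generated if $\mu$ is dominant, and ample if $\mu$ is regular dominant. If $\rho$ is the sum of the fundamental weights, then the canonical bundle of $\cB$ is $\cL_{-2\rho}$.

Throughout, we fix a regular dominant weight $\lambda$ and write
\begin{equation*}
\cL=\cL_\lambda,\qquad S=\bigoplus_{k\ge0}H^0(\cB,\cL^k).
\end{equation*}
We will repeatedly use that $\lambda-\rho$ is dominant. When line bundles are combined with $\bQ$-divisors, we write tensor products additively.

\begin{defn}
Let $Y$ be a non-empty projective scheme, and let $f:Y\to\cB$ be a morphism. The \emph{section ring} of $Y$ is the graded $S$-algebra
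\begin{equation*}
R(Y)=\bC\oplus\bigoplus_{k\ge1}H^0(Y,f^*\cL^k).
\end{equation*}
For a coherent sheaf $\cF$ on $Y$, we write $\Gamma(\cF)=\bigoplus_{k\ge0}H^0(Y,\cF\otimes f^*\cL^k)$, a graded $S$-module. If $f$ is a closed embedding, then the \emph{homogeneous coordinate ring} of $Y$ is the image of $S\to R(Y)$.
\end{defn}

\begin{ex}\label{running}
Take $G=\SL_3$ and $\lambda=\rho$. Then $\cL$ embeds $\Fl(3)$ in $\bP^7$. A generic torus orbit closure $Z$ is a hyperplane section, namely the del Pezzo surface of degree $6$, and its moment polytope is a hexagon. We will return to this example several times.
\end{ex}

\subsection{Koszul algebras}

Let $A=\bigoplus_{k\ge0}A_k$ be a commutative graded algebra with $A_0=\bC$. All graded modules are bounded below, and all graded pieces are finite-dimensional.

\begin{defn}
The \emph{regularity} of a graded $A$-module $M$ is
\begin{equation*}
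\reg_AM=\sup\{d-j\mid \Tor_j^A(M,\bC)_d\neq0\}.
\end{equation*}
The algebra $A$ is \emph{Koszul} if $\reg_A\bC=0$.
\end{defn}

For an exact sequence $0\to M'\to M\to M''\to0$, the long exact sequence of $\Tor$ gives
\begin{equation}\label{reg_ineq}
\begin{aligned}
\reg M&\le\max(\reg M',\reg M''),\\
\reg M'&\le\max(\reg M,\reg M''+1),\\
\reg M''&\le\max(\reg M,\reg M'-1).
\end{aligned}
\end{equation}
The next lemma is well known, see \cite[Chapter 2, \S5]{pp}. We include the short proof.

\begin{lem}\label{transfer}
Let $A\to R$ be a homomorphism of graded algebras as above, not necessarily surjective. If $A$ is Koszul and $\reg_AR\le1$, then $R$ is Koszul.
\end{lem}

\begin{proof}
Consider graded $R$-modules $M$ with $M_{<0}=0$ and $\reg_AM\le0$. Such a module is generated by $M_0$ over $A$, so $R\otimes M_0\to M$ is surjective. The kernel $M'$ vanishes in degrees $\le0$, and $\reg_AM'\le1$ by \eqref{reg_ineq}. Thus, the shift $M'(1)$ is a module of the same kind. Iterating, we obtain a free resolution of $M$ over $R$ whose $j$-th term is generated in degree $j$. Because $A$ is Koszul, this applies to $M=\bC$.
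\end{proof}

\subsection{Log canonical pairs}\label{sec:lc}

A \emph{pair} $(Y,\Delta)$ consists of a normal variety $Y$ and an effective $\bQ$-divisor $\Delta$ for which $K_Y+\Delta$ is $\bQ$-Cartier. Let $\theta:\widetilde Y\to Y$ be a log resolution, and define $\widetilde\Delta$ by $K_{\widetilde Y}+\widetilde\Delta=\theta^*(K_Y+\Delta)$ and $\theta_*\widetilde\Delta=\Delta$.

\begin{defn}
The pair $(Y,\Delta)$ is \emph{log canonical (lc)} if all coefficients of $\widetilde\Delta$ are at most $1$. In this case, an \emph{lc center} is the image in $Y$ of an irreducible component of an intersection of one or more components of $\widetilde\Delta$ of coefficient $1$.
\end{defn}

These notions do not depend on $\theta$, and are local on $Y$. Pulling back log resolutions, or taking their products, gives the following two facts.
\begin{enumerate}[(i)]
\item The pullback of an lc pair under a smooth morphism is lc, and its lc centers are the components of the preimages of the lc centers. Conversely, a pair is lc if its pullback under a smooth surjection is lc.
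\item A product of lc pairs $(Y,\Delta)$ and $(Y',\Delta')$ is lc. If $C\subset Y$ and $C'\subset Y'$ are lc centers, then so are $C\times Y'$, $Y\times C'$, and $C\times C'$.
\end{enumerate}

We will use the vanishing theorem of Ambro and Fujino in the following form.

\begin{thm}[{\cite{ambro}, \cite[Theorems 8.1 and 11.1]{fujino}}]\label{af}
Let $(Y,\Delta)$ be an lc pair, with $Y$ projective over an affine variety. Let $\Sigma\subset Y$ be a reduced union of lc centers, possibly empty. Let $N$ be a line bundle for which $N-(K_Y+\Delta)$ is ample. Then, $H^i(Y,\cI_\Sigma\otimes N)=0$ for all $i>0$.
\end{thm}

We will also use a standard consequence of cohomology and base change. Let $Y$ be projective over an affine variety $U$, and let $\cF$ be a coherent sheaf on $Y$ which is flat over a neighborhood of $u\in U$. Then,
\begin{equation}\label{basechange}
H^i(Y,\cF)=0\text{ for all }i>0\quad\Longrightarrow\quad H^i(Y_u,\cF|_{Y_u})=0\text{ for all }i>0.
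\end{equation}
Fibers are always taken in the sense of schemes.

\section{The Schubert boundary}\label{sec:boundary}

Let $X_w=\overline{BwB/B}\subset\cB$ be the Schubert variety of dimension $\ell(w)$, so that $X_e$ is a point. Let $\partial$ be the sum of the Schubert divisors; we have $\cO(\partial)=\cL_\rho$. The following fact is known, see for example \cite{ks}. We recall the argument.

\begin{lem}\label{boundary}
The pair $(\cB,\partial)$ is lc, and $X_w$ is an lc center for every $w\neq w_0$.
\end{lem}

\begin{proof}
Let $\theta:\widetilde\cB\to\cB$ be the Bott-Samelson resolution associated to a reduced word for $w_0$. We use the facts in \cite[\S2.2]{bk}. The map $\theta$ is an isomorphism over $\cB\setminus\partial$. The preimage of $\partial$ is a reduced simple normal crossing divisor $F=\sum F_i$, with one component for each letter. The intersections of the $F_i$ are the Bott-Samelson varieties of the proper subwords, so every $X_w$ with $w\neq w_0$ is the image of such an intersection. Finally,
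\begin{equation*}
K_{\widetilde\cB}+F\sim\theta^*\cL_{-\rho}\sim\theta^*(K_\cB+\partial).
\end{equation*}
Hence, in the notation of \S\ref{sec:lc}, the divisor $\widetilde\partial-F$ is both principal and $\theta$-exceptional. It is the divisor of a rational function with no zeroes or poles on $\cB$, so $\widetilde\partial=F$. Both claims follow.
\end{proof}

\begin{defn}
Let $\Omega_w\subset\cB\times\cB$ be the closure of the $G$-orbit of $(B,wB)$. Let $D\subset\cB\times\cB$ be the reduced divisor of pairs of flags which are not opposite.
\end{defn}

Under the first projection, $\Omega_w$ and $D$ are Zariski locally trivial bundles with fibers $X_w$ and $\partial$, respectively. Thus, $(\cB\times\cB,D)$ is lc, and each $\Omega_w$ with $w\neq w_0$ is an lc center. This includes the diagonal $\Omega_e$. Because $D$ is symmetric in the two factors, we have
\begin{equation}\label{classD}
\cO(D)=\cL_\rho\boxtimes\cL_\rho.
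\end{equation}

\begin{ex}
For $\Fl(3)$, the divisor $D$ has two components, given by $L_1\subset L_2'$ and $L_1'\subset L_2$. Their intersection has two components, given by $L_1=L_1'$ and $L_2=L_2'$. These in turn meet along the diagonal.
\end{ex}

\section{The regularity theorem}\label{sec:main}

This section contains the main argument. We first prove a vanishing theorem on a product, then restate it in terms of vector bundles on $\cB$, and finally use these bundles to compute $\Tor$. The following data are fixed in \S\ref{sec:chains} and \S\ref{sec:kernel}.

\begin{defn}
A tuple $(Y,\Delta,\Sigma,f,N)$ is \emph{admissible} if
\begin{itemize}
\item $(Y,\Delta)$ is an lc pair, with $Y$ projective over an affine variety $U$,
\item $\Sigma\subset Y$ is a reduced union of lc centers, possibly empty,
\item $f:Y\to\cB$ is a morphism, and
\item $N$ is a line bundle on $Y$ for which $N-(K_Y+\Delta)-f^*\cL_\rho$ is ample.
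\end{itemize}
\end{defn}

Admissibility is preserved upon replacing $N$ by $N\otimes f^*\cL^k$, for any $k\ge0$.

\subsection{Chains of flags}\label{sec:chains}

For $j\ge0$, let $Y_j=Y\times\cB^j$, with projection $p:Y_j\to Y$. Denote a point of $Y_j$ by $(y,b_1,\ldots,b_j)$, and set $b_0=f(y)$. For $i=1,\ldots,j$, let $D_i$ and $E_i$ be the pullbacks of $D$ and of the diagonal, respectively, under $(b_{i-1},b_i):Y_j\to\cB\times\cB$. Write
\begin{equation*}
\Delta_j=p^*\Delta+D_1+\cdots+D_j,\qquad E=E_1\cup\cdots\cup E_j.
\end{equation*}

\begin{lem}\label{local}
The pair $(Y_j,\Delta_j)$ is lc, and $p^{-1}(\Sigma)\cup E$ is a union of lc centers.
\end{lem}

\begin{proof}
Fix a point of $Y_j$. For $i=1,\ldots,j$, choose a Zariski local section $\sigma_i$ of $G\to\cB$ near its coordinate $b_{i-1}$, and set
\begin{equation*}
c_i=\sigma_i(b_{i-1})^{-1}\cdot b_i.
\end{equation*}
The $b_i$ are recovered one at a time from $y$ and the $c_i$. Thus, $(y,c_1,\ldots,c_j)$ identifies a neighborhood of our point with an open subset of $Y\times\cB^j$. In these coordinates, $D_i$ is given by $c_i\in\partial$, and $E_i$ is given by $c_i\in X_e$. Therefore, $(Y_j,\Delta_j)$ is locally the product of $(Y,\Delta)$ with $j$ copies of $(\cB,\partial)$. We conclude by Lemma \ref{boundary} and \S\ref{sec:lc}(ii).
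\end{proof}

\begin{prop}\label{upstairs}
For all $i>0$ and $j\ge0$, we have
\begin{equation*}
H^i\left(Y_j,\cI_{p^{-1}(\Sigma)\cup E}\otimes(N\boxtimes\cL^{\boxtimes j})\right)=0.
\end{equation*}
\end{prop}

\begin{proof}
By Lemma \ref{local} and Theorem \ref{af}, it suffices to check that $(N\boxtimes\cL^{\boxtimes j})-(K_{Y_j}+\Delta_j)$ is ample. For $j=0$, this holds because $f^*\cL_\rho$ is globally generated.

Suppose that $j\ge1$. By \eqref{classD}, the divisor $D_1+\cdots+D_j$ contributes $f^*\cL_\rho$ on $Y$, contributes $\cL_{2\rho}$ on each of the first $j-1$ copies of $\cB$, and contributes $\cL_\rho$ on the last copy. The canonical class contributes $\cL_{-2\rho}$ on every copy of $\cB$. The class in question is therefore the external product of
\begin{equation*}
N-(K_Y+\Delta)-f^*\cL_\rho,\quad\underbrace{\cL_\lambda,\ \ldots,\ \cL_\lambda}_{j-1},\quad\cL_{\lambda+\rho}.
\end{equation*}
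Every factor is ample.
\end{proof}

\subsection{Kernel bundles}\label{sec:kernel}

\begin{defn}
Apply the construction of \S\ref{sec:chains} to the identity map of $\cB$, so that $p:\cB^{j+1}\to\cB$ is the first projection. Define
\begin{equation*}
\cK_j=p_*\left(\cI_E\otimes(\cO\boxtimes\cL^{\boxtimes j})\right).
\end{equation*}
In particular, $\cK_0=\cO_\cB$. Set $V_0=\bC$, and $V_j=H^0(\cB,\cK_{j-1}\otimes\cL)$ for $j\ge1$.
\end{defn}

\begin{lem}\label{pushforward}
The sheaves $\cK_j$ are vector bundles. On any $Y$ as above, we have
\begin{equation*}
p_*\left(\cI_{p^{-1}(\Sigma)\cup E}\otimes(\cO\boxtimes\cL^{\boxtimes j})\right)=\cI_\Sigma\otimes f^*\cK_j,
\end{equation*}
and the higher direct images vanish.
\end{lem}

\begin{proof}
Let $E^\circ\subset\cB^j$ be the subscheme $E$ obtained when $Y$ is the point $X_e$. A point is admissible, so $\cI_{E^\circ}\otimes\cL^{\boxtimes j}$ has no higher cohomology, by Proposition \ref{upstairs}.

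Now let $Y'\subset Y$ be an affine open subset on which $f$ lifts to a map $\sigma:Y'\to G$. Translating all of $b_1,\ldots,b_j$ by $\sigma(y)^{-1}$ is an automorphism of $Y'\times\cB^j$ which takes $E$ to $Y'\times E^\circ$. It preserves $\cO\boxtimes\cL^{\boxtimes j}$, because $\cL$ is $G$-equivariant. The sheaf in the statement becomes $\cI_\Sigma\boxtimes(\cI_{E^\circ}\otimes\cL^{\boxtimes j})$. By the K\"unneth formula, its $i$-th direct image is
\begin{equation*}
\cI_\Sigma\otimes_\bC H^i(\cB^j,\cI_{E^\circ}\otimes\cL^{\boxtimes j}).
\end{equation*}
This gives the vanishing. Applied to $Y=\cB$ and $\Sigma=\emptyset$, it shows that $\cK_j$ is locally free. In general, it shows that the natural map from $\cI_\Sigma\otimes f^*\cK_j$ to the direct image is an isomorphism.
\end{proof}

\begin{lem}\label{kernel}
For each $j\ge1$, there is an exact sequence of vector bundles on $\cB$
\begin{equation}\label{ses}
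0\to\cK_j\to V_j\otimes\cO_\cB\to\cK_{j-1}\otimes\cL\to0,
\end{equation}
in which the map on the right is evaluation of sections.
\end{lem}

\begin{proof}
On $\cB^{j+1}$, let $\cG=\cI_{E_2\cup\cdots\cup E_j}\otimes(\cO\boxtimes\cL^{\boxtimes j})$. In the coordinates of Lemma \ref{local}, the subvariety $E_1$ involves only $c_1$, whereas $E_2,\ldots,E_j$ do not involve $c_1$. We therefore have an exact sequence
\begin{equation*}
0\to\cI_E\otimes(\cO\boxtimes\cL^{\boxtimes j})\to\cG\to\cG|_{E_1}\to0.
\end{equation*}
The sheaf $\cG$ is pulled back from a sheaf on the factors $(b_1,\ldots,b_j)$, whose direct image on the factor $b_1$ is $\cK_{j-1}\otimes\cL$. Hence, $p_*\cG=V_j\otimes\cO_\cB$. Because $E_1$ is given by $b_0=b_1$, we also have $p_*(\cG|_{E_1})=\cK_{j-1}\otimes\cL$, and the induced map is evaluation. The sequence remains exact after applying $p_*$, by Lemma \ref{pushforward}.
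\end{proof}

\subsection{Linear resolutions}

\begin{defn}
Let $Y$ be a projective scheme with a morphism $f:Y\to\cB$. A coherent sheaf $\cF$ on $Y$ is \emph{$\lambda$-regular} if
\begin{equation*}
H^i\left(Y,\cF\otimes f^*(\cK_j\otimes\cL^k)\right)=0\quad\text{for all }i>0\text{ and }j,k\ge0.
\end{equation*}
\end{defn}

\begin{ex}
Let $\cB=\bP^1$ and $\cL=\cO(m)$. By \eqref{ses}, we have $\cK_1=\cO(-1)^{\oplus m}$, and every $\cK_j$ with $j\ge1$ is a sum of copies of $\cO(-1)$. A sheaf on $\bP^1$ is thus $\lambda$-regular exactly when it is $0$-regular in the sense of Castelnuovo-Mumford.
\end{ex}

\begin{thm}\label{main}
The algebra $S$ is Koszul. Moreover, let $(Y,\Delta,\Sigma,f,N)$ be admissible, and suppose that $\cI_\Sigma$ is flat over a neighborhood of $u\in U$. Then, the sheaf $\cF=(\cI_\Sigma\otimes N)|_{Y_u}$ is $\lambda$-regular, and
\begin{equation*}
\reg_S\Gamma(\cF)\le0.
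\end{equation*}
\end{thm}

The first statement is of course a case of Theorem \ref{schubert}. When $U$ is a point, the flatness hypothesis is vacuous and $Y_u=Y$.

\begin{proof}
Apply Proposition \ref{upstairs} with $N\otimes f^*\cL^k$ in place of $N$. By Lemma \ref{pushforward} and the projection formula, the sheaf $\cI_\Sigma\otimes N\otimes f^*(\cK_j\otimes\cL^k)$ has no higher cohomology on $Y$. By \eqref{basechange}, it follows that $\cF$ is $\lambda$-regular. In particular, $\cO_\cB$ is $\lambda$-regular, because $-K_\cB-\cL_\rho=\cL_\rho$ is ample.

The inclusions $\cK_{j-1}\subset V_{j-1}\otimes\cO_\cB$ induce inclusions $V_j\subset V_{j-1}\otimes S_1$. These define a sequence of free $S$-modules
\begin{equation*}
C_\bullet:\quad\cdots\to V_2\otimes S(-2)\to V_1\otimes S(-1)\to V_0\otimes S,
\end{equation*}
which is a complex by \eqref{ses}.

Let $\cF$ be any $\lambda$-regular sheaf, and put $M=\Gamma(\cF)$. We omit $f^*$ from the notation. The sequences \eqref{ses} are locally split, so they remain exact after pulling back and tensoring with $\cF\otimes\cL^k$. For $j\ge1$, the differential of $C_\bullet\otimes_SM$ factors as
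\begin{equation*}
V_j\otimes M_k\to H^0(\cF\otimes\cK_{j-1}\otimes\cL^{k+1})\hookrightarrow V_{j-1}\otimes M_{k+1}.
\end{equation*}
Hence, for all $j,k\ge0$, the cycles in $V_j\otimes M_k$ form the subspace $H^0(\cF\otimes\cK_j\otimes\cL^k)$. If $k\ge1$, then \eqref{ses} also gives an exact sequence
\begin{equation*}
V_{j+1}\otimes M_{k-1}\to H^0(\cF\otimes\cK_j\otimes\cL^k)\to H^1(\cF\otimes\cK_{j+1}\otimes\cL^{k-1})=0.
\end{equation*}
Therefore,
\begin{equation}\label{exact}
H_j(C_\bullet\otimes_SM)_{j+k}=0\quad\text{for all }j\ge0\text{ and }k\ge1.
\end{equation}

First take $\cF=\cO_\cB$, so that $M=S$. The maps $V_j\otimes S_0\to V_{j-1}\otimes S_1$ are injective for $j\ge1$. Together with \eqref{exact}, this shows that $C_\bullet$ is a free resolution of $\bC$, so $S$ is Koszul. It follows that $H_j(C_\bullet\otimes_SM)=\Tor^S_j(M,\bC)$ for every $M$. Then, \eqref{exact} says that $\reg_S\Gamma(\cF)\le0$ whenever $\cF$ is $\lambda$-regular.
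\end{proof}

\begin{cor}\label{fano}
Let $(Y,\Delta)$ be an lc pair, projective over an affine variety $U$, with $-(K_Y+\Delta)$ ample. Let $f:Y\to\cB$ be any morphism. Suppose that $Y$ is flat over a neighborhood of $u\in U$, and that $Y_u$ is non-empty. Then, $R=R(Y_u)$ is Koszul, and $S_1\cdot R_k=R_{k+1}$ for all $k\ge1$.
\end{cor}

\begin{proof}
Take $\Sigma=\emptyset$ and $N=f^*\cL$. The class
\begin{equation*}
N-(K_Y+\Delta)-f^*\cL_\rho=f^*\cL_{\lambda-\rho}-(K_Y+\Delta)
\end{equation*}
is ample, because $\lambda-\rho$ is dominant. We have $\Gamma(N|_{Y_u})=R_{\ge1}(1)$, so Theorem \ref{main} gives $\reg_SR_{\ge1}\le1$. In particular, $R_{\ge1}$ is generated over $S$ by $R_1$. Because $R/R_{\ge1}=\bC$ and $S$ is Koszul, we get $\reg_SR\le1$ from \eqref{reg_ineq}. Now apply Lemma \ref{transfer}.
\end{proof}

\begin{rem}
The word ``ample'' cannot be replaced by ``nef'' in Corollary \ref{fano}. If $Y\to\bP^1$ is a double cover by an elliptic curve and $\cL=\cO(1)$, then $\dim R_1=2$ and $\dim R_2=4$, so $R$ is not generated in degree $1$.
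\end{rem}

\section{Torus orbits and their degenerations}\label{sec:torus}

Let $Y$ be a normal toric variety, projective over an affine toric variety, with toric boundary $\partial Y$. Then, $(Y,\partial Y)$ is lc and $K_Y+\partial Y\sim0$, see \cite[\S8.2, \S11.4]{cls}. Let $F$ be an effective torus-invariant ample Cartier divisor. For a small rational number $\epsilon>0$, the divisor $\Delta=\partial Y-\epsilon F$ is effective, and
\begin{equation}\label{toric_fano}
(Y,\Delta)\text{ is lc, with }-(K_Y+\Delta)\sim_\bQ\epsilon F\text{ ample.}
\end{equation}

\subsection{A single orbit}

Let $H$ be a torus with character lattice $\Lambda$, acting on $\cB$ through any homomorphism $H\to T$. Embed $\cB$ in the space of lines in $S_1^*$. Given $x\in\cB$, decompose a vector spanning $x$ into non-zero $H$-weight vectors as $\sum_{\mu\in A}x_\mu$, where $A\subset\Lambda$. The convex hull $P\subset\Lambda\otimes\bR$ of $A$ is the \emph{moment polytope} of $\overline{H\cdot x}$.

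When $H=T$, these are the polytopes of the full Coxeter matroids realizable over $\bC$. They include the $W$-permutohedra and the Bruhat interval polytopes of weight $\lambda$. Other choices of $H$ give the images of these polytopes under arbitrary homomorphisms of lattices.

\begin{thm}\label{orbits}
For any $H$ and $x$, the following hold.
\begin{enumerate}
\item The section ring of the normalization of $\overline{H\cdot x}$ is Koszul.
\item The Ehrhart ring $\bigoplus_{k\ge0}\bC[kP\cap\Lambda]$ is Koszul. In particular, every lattice point of $kP$ is a sum of $k$ lattice points of $P$.
\item We have $2P=A+P$, as subsets of $\Lambda\otimes\bR$.
\end{enumerate}
\end{thm}

\begin{proof}
The normalization is a projective toric variety mapping to $\cB$. Thus, (1) follows from \eqref{toric_fano} and Corollary \ref{fano}, with $U$ a point.

Let $Y_P$ be the $\Proj$ of the Ehrhart ring, a normal projective toric variety. The characters $\chi^\mu$, for $\mu\in A$, generate $\cO(1)$, because $A$ contains the vertices of $P$. Hence, $\sum_\mu\chi^\mu x_\mu$ defines a morphism $f$ from $Y_P$ onto $\overline{H\cdot x}\subset\cB$, with $f^*\cL=\cO(1)$. The Ehrhart ring is $R(Y_P)$, so (2) follows in the same way.

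The image of $S_1$ in $R(Y_P)_1$ is spanned by the $\chi^\mu$ with $\mu\in A$. The last statement of Corollary \ref{fano} therefore gives $2P\cap\Lambda\subset A+P$. Precomposing $H\to T$ with the $m$-th power map of $H$ has the effect of replacing $\Lambda$ by $\frac1m\Lambda$, with $A$ and $P$ unchanged. Thus, the closed set $A+P$ contains all rational points of $2P$, which proves (3).
\end{proof}

\subsection{Flat limits}

Let $C$ be a smooth curve with a point $0$, and let $x:C\setminus\{0\}\to\cB$ be a morphism. Let $\cZ\subset\cB\times C$ be the closure of the set of points $(h\cdot x(c),c)$, for $h\in H$ and $c\neq0$. Then, $\cZ$ is flat over $C$, and its fiber $Z_0$ is the flat limit of the orbit closures. Each step of the degeneration in \cite{lian} is of this form. Let $\cY$ be the normalization of $\cZ$, with fiber $Y_0$ over $0$.

\begin{thm}\label{degen}
The section ring $R(Y_0)$ is Koszul. If $G=\SL_n$ and $H=T$, then $Y_0=Z_0$, and $R(Y_0)$ is the homogeneous coordinate ring of $Z_0$.
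\end{thm}

\begin{proof}
Shrinking $C$, we may assume that it is affine, that $t:C\to\bA^1$ is an \'etale map vanishing only at $0$, and that $x(c)$ is spanned by
\begin{equation*}
\sum_{\mu\in A}t(c)^{\nu(\mu)}x_\mu(c).
\end{equation*}
Here, $\nu(\mu)\in\bZ$, and $x_\mu$ is a regular and nowhere vanishing map from $C$ to the $\mu$-weight space of $S_1^*$. The $x_\mu$ are a frame for a subbundle of $S_1^*\otimes\cO_C$. In this frame, $\cZ$ is the pullback under $t$ of
\begin{equation*}
\cZ'=\overline{\left\{\left([s^{\nu(\mu)}\chi^\mu(h)]_{\mu\in A},\,s\right)\ \middle|\ h\in H,\ s\in\bC^*\right\}}\subset\bP^{|A|-1}\times\bA^1.
\end{equation*}
The normalization $\cY'$ of $\cZ'$ is a toric variety, projective over $\bA^1$. Normalization commutes with \'etale base change, so $\cY=\cY'\times_{\bA^1}C$. By \eqref{toric_fano} and \S\ref{sec:lc}(i), there is an lc pair $(\cY,\Delta)$ with $-(K_\cY+\Delta)$ ample. As $\cY$ is flat over $C$, Corollary \ref{fano} shows that $R(Y_0)$ is Koszul.

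Now let $G=\SL_n$ and $H=T$, and write $\lambda=\sum_rm_r\omega_r$ in terms of the fundamental weights. We record weights of tensors as vectors in $\bZ^n$. The orders of vanishing at $0$ of the Pl\"ucker coordinates of the $r$-dimensional subspace of $x$ define a function $v_r:\bZ^n\to\bZ\cup\{\infty\}$, which is finite only on indicator vectors of $r$-element subsets. It is a valuated matroid \cite{dw}, and in particular an M-convex function. We have $S_1^*\subset\bigotimes_r(\bigwedge^r\bC^n)^{\otimes m_r}$, and the coordinates of $x$ there are products of Pl\"ucker coordinates. Hence, we may take $\nu$ to be the infimal convolution of $m_r$ copies of $v_r$, for $r=1,\ldots,n-1$.

The degree $k$ part of the homogeneous coordinate ring of $\cZ'$ over $\bC[s]$ has as a basis the monomials $s^a\chi^\mu$ with $a\ge\nu_k(\mu)$, where
\begin{equation*}
\nu_k(\mu)=\min\{\nu(\mu_1)+\cdots+\nu(\mu_k)\mid\mu_1+\cdots+\mu_k=\mu\}.
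\end{equation*}
Infimal convolutions of M-convex functions are M-convex, and an M-convex function agrees on $\bZ^n$ with its convex closure \cite[Theorems 6.13 and 6.42]{murota}. For $k\ge1$, the convex closure of $\nu_k$ is $\mu\mapsto k\overline\nu(\mu/k)$, where $\overline\nu$ is the convex closure of $\nu$. The exponents $(k,\mu,a)$ which occur are therefore all of the lattice points of a rational polyhedral cone. It follows that $\cZ'$ is projectively normal.

Thus, $\cY=\cZ$, and $S_k\otimes\cO(C)\to H^0(\cZ,\cL^k)$ is surjective for $k\ge1$. We also have $H^1(\cZ,\cL^k)=0$ by Theorem \ref{af}. Since $Z_0$ is cut out by the function $t$, the restriction $H^0(\cZ,\cL^k)\to H^0(Z_0,\cL^k)$ is surjective. Hence, $S\to R(Z_0)$ is surjective.
\end{proof}

Taking $x$ to be constant shows that no normalization is needed in Theorem \ref{orbits}(1) for $T$-orbits in $\Fl(n)$.

\begin{ex}
The surface $Z$ of Example \ref{running} degenerates in \cite{lian} to two cubic scrolls meeting along a conic, corresponding to a subdivision of the hexagon into two trapezoids. Let $P$ be one of these trapezoids. It has five lattice points, and consists of two unit triangles pointing up and one pointing down. The dilate $2P$ contains five unit triangles pointing down. Thus, all five translates of $P$ are needed in Theorem \ref{orbits}(3).
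\end{ex}

\section{Richardson, Lusztig, and Hessenberg varieties}\label{sec:hess}

The varieties in this section may be reducible or non-normal, so they need not underlie lc pairs themselves. We realize them instead as fibers of lc centers, and apply Theorem \ref{main} to their ideals.

\begin{prop}\label{centers}
Let $U$ be a smooth affine variety, and let $(U\times\cB,\Delta)$ be an lc pair with $K_{U\times\cB}+\Delta\sim0$. Let $\Sigma$ be a reduced union of lc centers, flat over a neighborhood of $u\in U$. Suppose that the fiber $\Sigma_u\subset\cB$ is non-empty, and let $I=\Gamma(\cI_{\Sigma_u})\subset S$ be its ideal. Then:
\begin{enumerate}
\item $S/I=R(\Sigma_u)$.
\item $S/I$ is Koszul.
\item If $\lambda-\rho$ is regular, then $I$ is generated by linear forms.
\end{enumerate}
\end{prop}

\begin{proof}
Because $\Sigma$ is flat near $u$, so is $\cI_\Sigma$, and its restriction to the fiber is $\cI_{\Sigma_u}$. By Theorem \ref{af} and \eqref{basechange}, we have $H^1(\cB,\cI_{\Sigma_u}\otimes\cL^k)=0$ for $k\ge1$. This gives (1).

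Let $f$ be the projection to $\cB$. The weight $2\lambda-\rho$ is regular dominant, so we may take $N=f^*\cL^2$ in Theorem \ref{main}. We obtain $\reg_SI_{\ge2}\le2$. The quotient $I/I_{\ge2}$ is a sum of copies of $\bC(-1)$, so has regularity at most $1$. By \eqref{reg_ineq}, we have $\reg_SI\le2$, and then $\reg_S(S/I)\le1$. Lemma \ref{transfer} gives (2).

If $\lambda-\rho$ is regular, then we may instead take $N=f^*\cL$. We obtain $\reg_SI\le1$, which gives (3).
\end{proof}

\subsection{Richardson varieties}

Let $B^-$ be the opposite Borel subgroup, let $X^v=\overline{B^-vB/B}$, and let $\partial^-$ be the sum of the opposite Schubert divisors. The \emph{Richardson varieties} are the intersections $X_w\cap X^v$, for $v\le w$.

\begin{cor}\label{richardson}
The conclusions of Proposition \ref{centers} hold for every non-empty reduced union of Richardson varieties.
\end{cor}

\begin{proof}
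The map $B\times B^-\times\cB\to\cB\times\cB$ given by $(g,g',b)\mapsto(gb,g'b)$ is smooth, because the Lie algebras of $B$ and $B^-$ span that of $G$. It pulls back the product of $(\cB,\partial)$ and $(\cB,\partial^-)$ to the product of $B\times B^-$ and $(\cB,\partial+\partial^-)$. By Lemma \ref{boundary} and \S\ref{sec:lc}, the pair $(\cB,\partial+\partial^-)$ is lc, and every Richardson variety other than $\cB$ is an lc center. We have $K_\cB+\partial+\partial^-\sim0$, so Proposition \ref{centers} applies with $U$ a point. The case of $\cB$ itself is contained in Theorem \ref{main}.
\end{proof}

\subsection{Lusztig varieties}

\begin{defn}
For $g\in G$ and $w\in W$, the \emph{Lusztig variety} $Y_w(g)\subset\cB$ is the scheme-theoretic preimage of $\Omega_w$ under the map $b\mapsto(b,gb)$.
\end{defn}

The scheme $Y_w(g)$ is non-empty, because $g$ fixes a flag. When $g$ is regular semisimple, it is reduced of dimension $\ell(w)$, see \cite{bhl}.

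\begin{thm}\label{lusztig}
Suppose that $\dim Y_w(g)=\ell(w)$. Then, the conclusions of Proposition \ref{centers} hold for $Y_w(g)$.
\end{thm}

\begin{proof}
We may assume that $w\neq w_0$. Consider the map
\begin{equation*}
a:G\times\cB\to\cB\times\cB,\qquad a(g,b)=(b,gb).
\end{equation*}
It is a locally trivial bundle with fiber $B$. By \S\ref{sec:lc}(i), the pair $(G\times\cB,a^*D)$ is lc, and $\Sigma=a^{-1}(\Omega_w)$ is an lc center. By \eqref{classD} and the equivariance of $\cL_\rho$, the bundle $\cO(a^*D)$ is the pullback of $\cL_{2\rho}$ from $\cB$. The canonical bundle of $G$ is trivial, so $K_{G\times\cB}+a^*D\sim0$.

The fiber of $\Sigma\to G$ over $g$ is $Y_w(g)$, and it remains to check flatness. Schubert varieties are Cohen-Macaulay \cite[\S3.4]{bk}, so $\Sigma$ is Cohen-Macaulay, of dimension $\dim G+\ell(w)$. The map $\Sigma\to G$ is proper, so its fibers have dimension $\ell(w)$ over a neighborhood of $g$. Because $G$ is smooth, $\Sigma$ is flat over this neighborhood. We conclude by Proposition \ref{centers}, with $U=G$.
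\end{proof}

\subsection{Hessenberg varieties}

Let $h:\{1,\ldots,n\}\to\{1,\ldots,n\}$ be non-decreasing, with $h(i)\ge i$ for all $i$. For an $n\times n$ matrix $X$, let $\Hess(X,h)\subset\Fl(n)$ be the subscheme of flags $L_\bullet$ defined by the conditions $XL_i\subset L_{h(i)}$.

Recall that $X$ is \emph{regular} if it has one Jordan block for each eigenvalue. In this case, $\Hess(X,h)$ has dimension $\sum_i(h(i)-i)$ \cite{precup}. It is moreover reduced if $X$ is semisimple \cite{dps}, or if $h(i)>i$ for all $i<n$ \cite{afz}.

\begin{cor}\label{hessenberg}
For every $h$ and every regular matrix $X$, the conclusions of Proposition \ref{centers} hold for $\Hess(X,h)$.
\end{cor}

\begin{proof}
Consider the subscheme of $\Fl(n)\times\Fl(n)$ defined by the conditions $L_i'\subset L_{h(i)}$. Choosing $L_1',L_2',\ldots$ in order exhibits it as a tower of projective bundles over the first factor, of relative dimension $\sum_i(h(i)-i)$. It is thus smooth, irreducible, and $\SL_n$-stable. It therefore equals $\Omega_w$ for some $w$ of length $\sum_i(h(i)-i)$.

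The scheme $\Hess(X,h)$ is unchanged when $X$ is replaced by $cX+c'$, for scalars $c\neq0$ and $c'$. We may thus assume that $X\in\SL_n$. Then, $\Hess(X,h)=Y_w(X)$, and Theorem \ref{lusztig} applies.
\end{proof}

\begin{ex}
Take $n=3$ and $h=(2,3,3)$. If $X$ is regular semisimple, then $\Hess(X,h)$ is a del Pezzo surface as in Example \ref{running}. If $X$ is regular nilpotent, then it is a singular hyperplane section of $\Fl(3)$, the Peterson variety.

Take instead $n=2$ and $h=(1,2)$. Then, $\Hess(X,h)\subset\bP^1$ has length $2$ for regular $X$. It is cut out by a quadric when $\cL=\cO(1)$, and by linear forms when $\cL=\cO(m)$ with $m\ge2$. Thus, the hypothesis in Proposition \ref{centers}(3) cannot be dropped.
\end{ex}

We now return to arbitrary $G$. Let $\fb\subset\fg$ be the Lie algebras of $B\subset G$, let $\alpha_1,\ldots,\alpha_r$ be the simple roots, and let $H_0=\fb\oplus\bigoplus_i\fg_{-\alpha_i}$. Consider
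\begin{equation*}
\cX=\{(\xi,gB)\mid\mathrm{Ad}(g)^{-1}\xi\in H_0\}\subset\fg\times\cB.
\end{equation*}
If $\xi\in\fg$ is regular, then the fiber $\cX_\xi$ is reduced of dimension $r$ \cite{precup,afz}. It is the permutohedral variety if $\xi$ is semisimple, and the \emph{Peterson variety} if $\xi$ is nilpotent.

\begin{thm}\label{peterson}
For every regular $\xi\in\fg$, the section ring $R(\cX_\xi)$ is Koszul.
\end{thm}

\begin{proof}
The variety $\cX$ is a subbundle of the trivial bundle $\fg\times\cB$ over $\cB$. It is the preimage of the subbundle $\bigoplus_i\cL_{\alpha_i}$ of the tangent bundle of $\cB$. By adjunction, its canonical bundle is the pullback of $\cL_{-\alpha_1-\cdots-\alpha_r}$. The kernels of the surjections $\cX\to\cL_{\alpha_i}$ are divisors $F_i$ of class $\cL_{\alpha_i}$, and they have simple normal crossings.

Write $\rho=\sum_ic_i\alpha_i$, where the $c_i$ are positive rational numbers. For a small rational number $\epsilon>0$, set $\Delta=\sum_i(1-\epsilon c_i)F_i$. Then, $(\cX,\Delta)$ is lc, and $-(K_\cX+\Delta)\sim_\bQ\epsilon\cL_\rho$ is ample. Finally, $\cX$ is smooth of dimension $\dim\fg+r$, so it is flat over the open set of regular elements of $\fg$. We conclude by Corollary \ref{fano}, with $U=\fg$.
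\end{proof}

\section{Grassmannians}\label{sec:grass}

The proof of Theorem \ref{main} rests on a special property of complete flags. The diagonal is an lc center of a divisor of class $\cL_\rho\boxtimes\cL_\rho$, and every ample line bundle is $\cL_\rho$ times a globally generated one. On $\bP^d\times\bP^d$, by contrast, a divisor of bidegree $(1,1)$ cannot have the diagonal as an lc center once $d\ge2$. The next example shows that the conclusion fails along with the proof.

\begin{ex}
Let $P\subset\bR^3$ be the tetrahedron with vertices
\begin{equation*}
(0,0,0),\quad(1,1,0),\quad(1,0,1),\quad(0,1,1).
\end{equation*}
These are its only points in $\bZ^3$. They define a finite morphism from the toric variety $Y_P$ to $\bP^3=\Gr(1,4)$, and the section ring of the pullback of $\cO(1)$ is the Ehrhart ring of $P$. The point $(1,1,1)\in2P$ has odd coordinate sum, so it is not a sum of two vertices. Hence, this ring is not generated in degree $1$.
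\end{ex}

Thus, Corollary \ref{fano} is false with a Grassmannian in place of $\cB$, even for toric varieties. An approach to White's conjecture along these lines would have to use more about an orbit closure than the fact that it is toric.

\begin{thebibliography}{99}

\bibitem{afz} H. Abe, N. Fujita, and H. Zeng, \emph{Geometry of regular Hessenberg varieties}, Transform. Groups \textbf{25} (2020).

\bibitem{ambro} F. Ambro, \emph{Quasi-log varieties}, Proc. Steklov Inst. Math. \textbf{240} (2003).

\bibitem{at} D. Anderson and J. Tymoczko, \emph{Schubert polynomials and classes of Hessenberg varieties}, J. Algebra \textbf{323} (2010).

\bibitem{bcllm} S. Backman, N. Cheung, M. Laso\'n, G. Liu, and M. Micha{\l}ek, \emph{The Gr\"obner version of White's conjecture is false}, arXiv:2606.13960.

\bibitem{bez} R. Bezrukavnikov, \emph{Koszul property and Frobenius splitting of Schubert varieties}, arXiv:alg-geom/9502021.

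\bibitem{bk} M. Brion and S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. \textbf{231}, Birkh\"auser, 2005.

\bibitem{bhl} P. Brosnan, J. Hong, and D. Lee, \emph{Geometry of regular semisimple Lusztig varieties}, preprint, 2025.

\bibitem{bgt} W. Bruns, J. Gubeladze, and N. V. Trung, \emph{Normal polytopes, triangulations, and Koszul algebras}, J. Reine Angew. Math. \textbf{485} (1997).

\bibitem{ck} J. Carrell and A. Kurth, \emph{Normality of torus orbit closures in $G/P$}, J. Algebra \textbf{233} (2000).

\bibitem{cls} D. Cox, J. Little, and H. Schenck, \emph{Toric varieties}, Grad. Stud. Math. \textbf{124}, Amer. Math. Soc., 2011.

\bibitem{dfmr} J. De Loera, L. Ferroni, S. Morales, and J. Rambau, \emph{There are matroid toric ideals without quadratic Gr\"obner bases}, arXiv:2606.11014.

\bibitem{dps} F. De Mari, C. Procesi, and M. Shayman, \emph{Hessenberg varieties}, Trans. Amer. Math. Soc. \textbf{332} (1992).

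\bibitem{dw} A. Dress and W. Wenzel, \emph{Valuated matroids}, Adv. Math. \textbf{93} (1992).

\bibitem{ercan} E. Ercan, \emph{White's conjecture, exchange defects and sharp Gr\"obner bounds for matroids}, arXiv:2612.02473.

\bibitem{fujino} O. Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011).

\bibitem{hh} J. Herzog and T. Hibi, \emph{Discrete polymatroids}, J. Algebraic Combin. \textbf{16} (2002).

\bibitem{howard} B. Howard, \emph{Matroids and geometric invariant theory of torus actions on flag spaces}, J. Algebra \textbf{312} (2007).

\bibitem{im} S. Inamdar and V. Mehta, \emph{Frobenius splitting of Schubert varieties and linear syzygies}, Amer. J. Math. \textbf{116} (1994).

\bibitem{kss} A. Knutson, M. Sanchez, and M. Sherman-Bennett, \emph{Permutahedra, Lusztig varieties, degenerations, and subdivisions}, arXiv:2607.02701.

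\bibitem{ks} S. Kumar and K. Schwede, \emph{Richardson varieties have Kawamata log terminal singularities}, Int. Math. Res. Not. (2014).

\bibitem{larson} M. Larson, \emph{Counterexamples to two conjectures about matroids}, arXiv:2607.02208.

\bibitem{lian} C. Lian, \emph{The HHMP decomposition of the permutohedron and degenerations of torus orbits in flag varieties}, arXiv:2309.01747.

\bibitem{murota} K. Murota, \emph{Discrete convex analysis}, SIAM, 2003.

\bibitem{pareschi} G. Pareschi, \emph{Koszul algebras associated to adjunction bundles}, J. Algebra \textbf{157} (1993).

\bibitem{pp} A. Polishchuk and L. Positselski, \emph{Quadratic algebras}, Univ. Lecture Ser. \textbf{37}, Amer. Math. Soc., 2005.

\bibitem{precup} M. Precup, \emph{The Betti numbers of regular Hessenberg varieties are palindromic}, Transform. Groups \textbf{23} (2018).

\bibitem{white} N. White, \emph{A unique exchange property for bases}, Linear Algebra Appl. \textbf{31} (1980).

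\end{thebibliography}

\end{document}
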